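\documentclass{amsart}

\usepackage{amssymb, amscd, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Tate}{\mathfrak{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\Fpa}{F^{\mathrm{perar}}}
\newcommand{\Fir}{F^{\mathrm{indrat}}_{\mathrm{proet}}}
\newcommand{\IPAlg}{\mathrm{IPAlg}_{u}/F}
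\newcommand{\var}{\,\cdot\,}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\sheafhom}{\mathbf{Hom}}
\DeclareMathOperator{\sheafext}{\mathbf{Ext}}

\title[Arithmetic duality via proper curves]
 {Arithmetic duality for two-dimensional local rings via proper curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Suzuki's arithmetic duality for two-dimensional local rings
with perfect residue field, by splitting it off from the dualities
for a proper curve and for two-dimensional local fields.
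\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

\subsection{Aim of the paper}

Consider a two-dimensional normal local ring $A$, noetherian and complete,
of mixed characteristic $(0, p)$ and with perfect residue field $F$.
For finite $F$, arithmetic duality for $A$ is due to Saito \cite{Sai86, Sai87},
who built on Kato's work on two-dimensional local fields \cite{Kat79}.
For general $F$, Suzuki \cite{Suz24} equips the $p$-primary cohomology attached to $A$
with ind-pro-algebraic structures, in the manner of Serre's local class field theory \cite{Ser61},
and proves a duality for them.
His proof is the only one we know of.
It takes a resolution of singularities, proves a duality for each piece of a neighborhood
of the exceptional divisor by calculations with symbols, and glues the pieces.

In this paper, we prove the same theorems without resolving $A$
and without calculating the cohomology of any such piece.
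After a finite extension, the duality morphism for $A$ turns out to be
a direct summand of a morphism that is invertible for classical reasons.
Filtrations by symbols are needed only for discrete valuation fields.

\subsection{Notation}

Write $\Lambda_{n} = \Z / p^{n} \Z$, $\Lambda = \Lambda_{1}$ and $\Lambda_{\infty} = \Q_{p} / \Z_{p}$,
and embed $\Lambda_{n}$ in $\Lambda_{\infty}$ by $1 \mapsto p^{-n}$.
By $\IPAlg$ we mean the ind-pro-category of perfections of
commutative unipotent algebraic groups over $F$.
Filtered colimits of finite products of perfect fields over $F$,
with the pro-\'etale topology, form the site $\Spec \Fir$.
Its derived category $D(\Fir)$ contains $D^{b}(\IPAlg)$ as a full subcategory
\cite[Proposition 2.3.4]{Suz20}.
On any site, we put $G^{\vee} = R \sheafhom(G, \Lambda_{\infty})$.

Let $X$ be the punctured spectrum of $A$ and $j \colon U \hookrightarrow X$ a dense open subscheme.
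Put $R \Gamma_{c}(U, \var) = R \Gamma(X, j_{!} \var)$.
For $n \ge 1$ and $r \in \Z$, we have the $p$-adic \'etale Tate twist $\Tate_{n}(r)$,
recalled in Section \ref{sec:twists} and also written $\Z / p^{n} \Z(r)$ in \cite{Suz24}.
For an algebraic closure $\overline{F}$ of $F$,
let $\overline{U}$ be the base change of $U$ to $A \mathbin{\hat{\otimes}}_{W(F)} W(\overline{F})$.

\subsection{Main theorems}

The following are \cite[Theorems 1.3.1 and 1.3.2]{Suz24}.
The first one provides the algebraic structures.

\begin{Thm} \label{thm:structure}
Let $?$ be either blank or $c$.
\begin{enumerate}
\item There is a canonical object $R \alg{\Gamma}_{?}(\alg{U}, \Tate_{n}(r))$ of $D^{b}(\IPAlg)$
with a canonical isomorphism
\[
 R \Gamma \bigl( F, R \alg{\Gamma}_{?}(\alg{U}, \Tate_{n}(r)) \bigr)
 \cong R \Gamma_{?}(U, \Tate_{n}(r)).
\]
\item The base change to $\overline{F}$ of its cohomology object
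$\alg{H}^{q}_{?}(\alg{U}, \Tate_{n}(r))$ is canonically and $\Gal(\overline{F} / F)$-equivariantly
isomorphic to $\alg{H}^{q}_{?}(\overline{\alg{U}}, \Tate_{n}(r))$.
\item The Galois modules $\alg{H}^{q}_{?}(\alg{U}, \Tate_{n}(r))(\overline{F})$
and $H^{q}_{?}(\overline{U}, \Tate_{n}(r))$ are canonically isomorphic.
\end{enumerate}
\end{Thm}

The second one is the duality.

\begin{Thm} \label{thm:duality}
For $r + r' = 2$, there is a canonical pairing
\[
 R \alg{\Gamma}(\alg{U}, \Tate_{n}(r)) \otimes^{L} R \alg{\Gamma}_{c}(\alg{U}, \Tate_{n}(r'))
 \to \Lambda_{\infty}[-3]
\]
in $D(\Fir)$ that identifies each factor with $(\var)^{\vee}[-3]$ of the other.
\end{Thm}

\subsection{Ideas of proof}

The essential case is $U = \Spec A[1 / p]$ with coefficients in $\Lambda$.
Suppose that $A$ is the completed local ring of a projective curve over $W(F)$ at a closed point.
Cohomologically, the generic fiber of the curve is the union of $U$
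and the tube over the rest of the special fiber.
The two parts overlap in the two-dimensional local fields of $A$ at the primes above $p$.
Write $P$, $M_{1}$, $M_{2}$ and $E$ for the cohomology of the generic fiber,
of the two parts and of the overlap.
With $\DD = (\var)^{\vee}[-3]$, cup product gives a diagram
\[
\begin{CD}
 E[-1] @>>> M_{1, c} \oplus M_{2, c} @>>> P \\
 @VVV @VVV @VVV \\
 \DD E @>>> \DD M_{1} \oplus \DD M_{2} @>>> \DD P
\end{CD}
\]
whose rows are distinguished triangles.
The left arrow is invertible by Kato's calculations.
The right arrow is invertible by Poincar\'e duality and the duality for $W(F)[1 / p]$.
So the middle arrow is invertible.
It is the direct sum of two morphisms, one of which is the duality morphism for $U$.
Nothing has to be known about $M_{2}$.
The algebraic structure on $M_{1}$ comes from the same argument.

A general $A$ becomes algebraic after a finite, possibly wildly ramified, extension of $W(F)$.
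Duality descends along such an extension
because $W(F)[1 / p]$ has finite $p$-cohomological dimension.

Deducing a local statement from a proper one is a method of Deligne \cite[Th.\ finitude]{Del77},
used by Gabber for the duality of nearby cycles prime to $p$ \cite[\S 4]{Ill94}.
The closest $p$-adic work we know is that of Colmez, Gilles and Nizio\l\ \cite{CGN23}.
They treat analytic curves with $\Q_{p}$-coefficients by a Mayer--Vietoris reduction
to proper curves, discs and annuli, and then pass to the boundary of a disc.
The algebraization through the theorems of Epp and Elkik is a case of a technique of Gabber
(\cite[Expos\'e V]{ILO14}, \cite{GO08}).
Galois descent for dualities of this kind appears in \cite{Suz20}.

\subsection{Technical difficulties}

The argument above replaces Saito's calculations at normal crossing points,
the duality for tubular neighborhoods and the gluing over a resolution
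\cite[\S\S 4.5, 4.6, 8, 9, 10.2--10.5]{Suz24}.
One difficulty remains: Kato's formulas concern elements of Galois cohomology groups,
while we need perfect pairings in a derived category.
As in \cite{Suz24}, we test pairings over all perfect fields $F'$ over $F$.
A direct argument with $\Ext^{1}$ (Proposition \ref{prop:test}) suffices for this,
so the Zariski site and the analysis of the cubical construction
in \cite[\S\S 3.2--3.4]{Suz24} are not needed either.

No result of \cite{Suz24} is used.
We share with it the foundations of \cite{Suz20, Suz21}, Kato's theorems,
the Merkurjev--Suslin theorem and a form of the Fujiwara--Gabber theorem.
The comparison of sites in Section \ref{sec:tate}, the outline of Section \ref{sec:twodim}
and the definition of the trace in Section \ref{sec:setup} follow that paper,
and we include their proofs.
The additional inputs are Poincar\'e duality for curves and the theorems of Epp and Elkik.


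\section{Notation and general constructions}

Put $W = W(F)$ and $K_{0} = W[1 / p]$, and let $\wp(x) = x^{p} - x$.
We ignore signs that depend only on conventions.

\subsection{Sites and derived categories}

We work mostly on the site $\Spec \Fpa_{\et}$ of \cite{Suz21}.
It consists of the finite products of perfect fields over $F$, with the \'etale topology.
The \emph{stalk} of a sheaf at a field $F'$ is the colimit of its values
on the finite extensions of $F'$ in an algebraic closure.
Exactness can be tested on stalks.

Derived categories are taken with their $\infty$-categorical enhancements,
only so that fibers are functorial and we can speak of algebras and modules.
A \emph{thick} subcategory is a full triangulated subcategory closed under direct summands.
For a field $K$, let $D^{b}_{c}(K, \Lambda_{n})$ be the bounded derived category of
\'etale sheaves of $\Lambda_{n}$-modules on $\Spec K$ with finite cohomology sheaves.
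We write $N^{\ast}$ for the Pontryagin dual of such an object, or of a finite $p$-group.

\subsection{Families of schemes}

A \emph{family} is a contravariant functor $F' \mapsto Y_{F'}$ from $\Fpa$ to noetherian schemes
that takes products to disjoint unions,
and finite Galois extensions to \'etale Galois coverings with the same group.
We denote it by its member $Y = Y_{F}$.
A scheme $Y$ of finite type over $W$ gives the family $Y \otimes_{W} W(F')$.
A complete noetherian local $W$-algebra $R$ with residue field finite over $F$ gives the family
of spectra of $R_{F'} = R \mathbin{\hat{\otimes}}_{W} W(F')$.
Subschemes of $\Spec R$ give families by base change.

A sheaf $G$ on a family is a system of \'etale sheaves $G_{F'}$ on the $Y_{F'}$
with transitive pullback maps.
These form a topos \cite[Expos\'e VI, \S 7.4]{AGV72}.
The functors $\otimes^{L}$, $j_{!}$, $R j_{\ast}$, $i^{\ast}$ and $R i^{!}$,
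for open and closed immersions $j$ and $i$ into $Y$, are computed member by member.
Let
\[
 \RR(Y, G) \in D(\Fpa_{\et})
\]
be the sheafification of $F' \mapsto R \Gamma(Y_{F'}, G_{F'})$.
We write $\RR_{c}$ and $\RR_{y}$ for its versions with compact support
and with support over a closed point $y \in Y$.
They carry the usual cup products.
Our coefficient complexes are bounded below,
and their pullback maps for \'etale $F' \to F''$ are isomorphisms.
Hence Galois descent gives
\begin{equation} \label{eq:sections}
 R \Gamma(F', \RR(Y, G)) = R \Gamma(Y_{F'}, G_{F'}).
\end{equation}

As an example, let $k$ be the fraction field of a discrete valuation ring $R$ as above.
Then $k_{F'}$ is a finite product of complete discrete valuation fields
with the same prime element as $k$.
Over the maximal unramified extension of such a field, $\Gm$ has no higher cohomology
\cite[Chapter X, \S 7]{Ser79}.
So $\RR(k, \Gm)$ is the sheaf $F' \mapsto k_{F'}^{\times}$.
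On its stalks, let $v$ be the sum of the normalized valuations of the factors.
It is compatible with norms, and it induces
\begin{equation} \label{eq:val}
 v \colon \RR(k, \Gm \otimes^{L} \Lambda_{n}) \to \Lambda_{n} \subset \Lambda_{\infty}.
\end{equation}
All trace morphisms below come from this one.

\subsection{\'Etale Tate twists} \label{sec:twists}

If $R$ is an excellent strictly henselian local domain of mixed characteristic
whose residue field $\kappa$ has $[\kappa : \kappa^{p}] = p^{s}$, then
\begin{equation} \label{eq:cd}
 \cd_{p}(\Frac R) \le \dim R + s
\end{equation}
by \cite[Th\'eor\`eme 1.2]{GO08}.
We use this only for $\dim R + s = 2$, where it is due to Kato (see \cite[\S 5]{Sai86}).

Let $Y$ be a Dedekind scheme of generic characteristic zero
whose residue fields $k$ of characteristic $p$ have $[k : k^{p}] = p$.
Let $j \colon Y[1 / p] \hookrightarrow Y$ be the inclusion and $i$ its complement.
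For $r < 0$, one defines $\Tate_{n}(r) = j_{!} \Lambda_{n}(r)$.
For $r \ge 0$, one defines $\Tate_{n}(r)$ as the fiber of the residue morphism
$\tau_{\le r} R j_{\ast} \Lambda_{n}(r) \to i_{\ast} W_{n} \Omega^{r - 1}_{\log}[-r]$
(cf.\ \cite{Sat07}).
By \eqref{eq:cd}, $j_{\ast}$ has $p$-cohomological dimension at most $2$.
So the definition reads
\[
 \Tate_{n}(r) =
 \begin{cases}
  \Lambda_{n} & \text{if } r = 0, \\
  \Gm \otimes^{L} \Lambda_{n}[-1] & \text{if } r = 1, \\
  \mathrm{fiber} \bigl( R j_{\ast} \Lambda_{n}(2) \xrightarrow{\partial}
    i_{\ast}(\Gm / p^{n})[-2] \bigr) & \text{if } r = 2, \\
  R j_{\ast} \Lambda_{n}(r) & \text{if } r \ge 3,
 \end{cases}
\]
where $\partial$ is the tame symbol, which is surjective on $R^{2} j_{\ast}$.
This list shows that $\Tate_{n}(r) \otimes^{L}_{\Lambda_{n}} \Lambda \cong \Tate_{1}(r)$.
For the inclusion $i_{y}$ of any closed point, we have
\begin{equation} \label{eq:purity}
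 R i_{y}^{!} \Tate_{n}(2) \cong \Gm \otimes^{L} \Lambda_{n}[-3],
\end{equation}
by definition if $y$ lies above $p$ and by purity otherwise.
We normalize it so that the boundary map from $H^{2}$ of the generic point is the tame symbol.

\begin{Prop} \label{prop:product}
A morphism $G \to \Tate_{n}(2)$ with $i^{\ast} G$ in degrees $\le 2$
is determined by its restriction to $Y[1 / p]$.
For $r + r' = 2$, the product on $Y[1 / p]$ extends uniquely to
$\Tate_{n}(r) \otimes^{L}_{\Lambda_{n}} \Tate_{n}(r') \to \Tate_{n}(2)$.
\end{Prop}

\begin{proof}
We have $\Hom(i^{\ast} G, (\Gm / p^{n})[-3]) = 0$, which gives the first statement.
Moreover, a morphism on $Y[1 / p]$ extends if $\partial$ kills the image of $H^{2} i^{\ast} G$.
Let $G$ be the tensor product.
Then $i^{\ast} G = 0$ unless $0 \le r \le 2$.
In that range it lies in degrees $\le 2$,
and its $H^{2}$ is $H^{r} i^{\ast} \Tate_{n}(r) \otimes H^{r'} i^{\ast} \Tate_{n}(r')$.
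This is killed by $\partial$, by definition if $r \ne 1$,
and because two units have trivial tame symbol if $r = 1$.
\end{proof}

This subsection applies verbatim to a family of such schemes
whose transition maps have ramification index one above $p$.


\section{Derived sheaf-Hom for algebraic groups}

\subsection{Tate vector groups} \label{sec:tate}

A \emph{Tate vector group} is a group $V = \Ga^{I} \times \Ga^{\oplus J}$,
where $\Ga$ is the perfect additive group and $I$, $J$ are finite or countable.
Put $V^{\ast} = \Ga^{\oplus I} \times \Ga^{J}$.
The dot product and the Artin--Schreier sequence give a pairing
\begin{equation} \label{eq:serre}
 V \otimes^{L} V^{\ast} \to \Ga \to \Lambda[1] \to \Lambda_{\infty}[1].
\end{equation}
Inclusions of categories define premorphisms of sites
\[
 \Spec F^{\mathrm{perf}}_{\mathrm{profppf}} \xrightarrow{f} \Spec \Fir \xrightarrow{g} \Spec \Fpa_{\et},
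 \qquad h = g \circ f,
\]
where the first site is the perfect pro-fppf site.
We need only the following facts about them.
Here $H$ is a Tate vector group or $\Lambda_{\infty}$.
\begin{itemize}
\item[(a)] $R f_{\ast} H = H$ and $R g_{\ast} H = H$
(\cite[Proposition 7.6]{Suz21}, \cite[Proposition 2.4.2]{Suz20}).
\item[(b)] The counits $L f^{\ast} V \to V$ and $L h^{\ast} V \to V$ are isomorphisms
\cite[Proposition 7.6, Theorem 3.15]{Suz21}.
(Both functors commute with direct sums.)
\item[(c)] In $D(\Fir)$, the pairing \eqref{eq:serre} induces $V^{\ast}[-1] \cong V^{\vee}$
(Serre duality, \cite[Proposition 2.4.1]{Suz20}).
\end{itemize}
Let $\widetilde{\TT} \subset D(\Fir)$ and $\TT \subset D(\Fpa_{\et})$ be
the thick subcategories generated by the Tate vector groups.
They contain $\Lambda$.

\begin{Prop} \label{prop:sites}
We have $\widetilde{\TT} \subset D^{b}(\IPAlg)$,
and $R g_{\ast} \colon \widetilde{\TT} \to \TT$ is an equivalence.
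Statement \textup{(c)} also holds in $D(\Fpa_{\et})$.
The functor $(\var)^{\vee}$ is an involution of both categories and commutes with $R g_{\ast}$.
\end{Prop}

\begin{proof}
Idempotents split in the bounded derived category of an abelian category
\cite[Corollary 2.10]{BS01}.
This gives the inclusion and shows that idempotents split in $\widetilde{\TT}$.
By (a), (b) and adjunction, $R f_{\ast}$ and $R h_{\ast} = R g_{\ast} R f_{\ast}$
induce isomorphisms on $R \Hom(V, H)$.
Hence so does $R g_{\ast}$.
Thus $R g_{\ast}$ is fully faithful on $\widetilde{\TT}$.
Its essential image is thick, and so equals $\TT$.

The natural morphism $R g_{\ast}(V^{\vee}) \to (R g_{\ast} V)^{\vee}$
of \cite[Proposition 2.4]{Suz21} is, by (c),
the morphism $V^{\ast}[-1] \to V^{\vee}$ induced by \eqref{eq:serre} in $D(\Fpa_{\et})$.
By the case $H = \Lambda_{\infty}$ above, it is invertible on $R \Gamma(F, \var)$.
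Since $F$ can be replaced by any perfect extension, it is invertible.
The last statement now holds for the generators $V$, and hence in general.
\end{proof}

\begin{Def}
A pairing $G \otimes^{L} G' \to \Lambda_{\infty}[-d]$ in $D(\Fpa_{\et})$ is a \emph{duality}
if $G, G' \in \TT$ and $G \to G'^{\vee}[-d]$ is an isomorphism.
\end{Def}

By the proposition, this condition is symmetric in $G$ and $G'$.

For a finite extension $F_{1} / F$, the Weil restriction $\mathfrak{R}$ is given by
$(\mathfrak{R} G)(F') = G(F_{1} \otimes_{F} F')$.
Together with the sum map $\mathfrak{R} \Lambda_{\infty} \to \Lambda_{\infty}$,
it takes dualities over $F_{1}$ to dualities over $F$.
Indeed, it preserves Tate vector groups,
and over a Galois closure of $F_{1}$ it becomes a direct sum of conjugates.

\subsection{Testing a pairing on fields} \label{sec:test}

Call a sheaf $H$ \emph{connected} if it is a finite successive extension of Tate vector groups.
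Then $H^{\vee} = H^{D}[-1]$ with $H^{D} = \sheafext^{1}(H, \Lambda_{\infty})$,
and $H^{1}(F', H) = 0$ for all $F'$.
An extension $\epsilon \in H^{D}(F') = \Ext^{1}_{F'}(H, \Lambda_{\infty})$ and a section $y \in H(F')$
give a class $\epsilon(y) \in H^{1}(F', \Lambda_{\infty})$.

\begin{Prop} \label{prop:detect}
If $\epsilon(y) = 0$ for all perfect fields $F'' \supset F'$ and all $y \in H(F'')$,
then $\epsilon = 0$.
\end{Prop}

\begin{proof}
The functors $H \mapsto H^{D}(F')$ and $H \mapsto H(F'')$ are exact on connected sheaves.
So we may assume that $H$ is a Tate vector group.
Then $\epsilon$ is a linear form $l$,
and $\epsilon(y)$ is the class of $l(y)$ in $F'' / \wp F'' \subset H^{1}(F'', \Lambda_{\infty})$.
If $l \ne 0$, it takes the value $s$ over the perfection $F''$ of the rational function field $F'(s)$,
and $s \notin \wp F''$.
\end{proof}

Call a sheaf $H$ \emph{admissible} if it has a connected subsheaf $H^{\circ}$
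such that $\pi_{0} H = H / H^{\circ}$ is a finite constant $p$-group.
There are no nonzero morphisms from a connected sheaf to such a group,
so $H^{\circ}$ is functorial.
Let $G$ and $G'$ be bounded complexes with admissible cohomology sheaves.
They belong to $\TT$, and the hyperext spectral sequence gives exact sequences
\[
 0 \to \bigl( (H^{d + 1 - q} G')^{\circ} \bigr)^{D} \to H^{q}(G'^{\vee}[-d])
 \to (\pi_{0} H^{d - q} G')^{\ast} \to 0.
\]
Therefore a pairing $G \otimes^{L} G' \to \Lambda_{\infty}[-d]$ induces morphisms
\[
 \alpha^{q} \colon \pi_{0} H^{q} G \to (\pi_{0} H^{d - q} G')^{\ast},
 \qquad
 \beta^{q} \colon (H^{q} G)^{\circ} \to \bigl( (H^{d + 1 - q} G')^{\circ} \bigr)^{D},
\]
and it is a duality if they are all isomorphisms.
The morphism $\alpha^{q}$ is given by the product of cohomology sheaves.
Here is how to treat $\beta^{q}$.

\begin{Prop} \label{prop:test}
Let $q + q' = d + 1$, $H = (H^{q} G)^{\circ}$ and $H' = (H^{q'} G')^{\circ}$.
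Suppose that $H$ and $H'$ have decreasing filtrations with $\Fil^{0}$ the whole sheaf
and $\Fil^{e + 1} = 0$,
and that $\gr^{m} H \cong V_{m}$ and $\gr^{e - m} H' \cong V_{m}^{\ast}$
for Tate vector groups $V_{m}$.
Suppose that for every perfect field $F'$ over $F$,
any $\bar{x} \in \Fil^{m} H(F')$ and $\bar{y} \in \Fil^{m'} H'(F')$ have lifts
$x \in H^{q}(F', G)$ and $y \in H^{q'}(F', G')$ such that
$x \cup y \in H^{1}(F', \Lambda_{\infty})$ is
\begin{itemize}
\item zero if $m + m' > e$, and
\item the class in $F' / \wp F'$ of the dot product of $\bar{x}$ and $\bar{y}$ if $m + m' = e$.
\end{itemize}
Then $\beta^{q}$ maps $\Fil^{m} H$ isomorphically onto $(H' / \Fil^{e + 1 - m} H')^{D}$ for all $m$.
\end{Prop}

\begin{proof}
We claim that $\beta^{q}(\bar{x})(\bar{y}) = x \cup y$.
Over $F'$, pairing with $x$ is a morphism $\varphi \colon G' \to \Lambda_{\infty}[1 - q']$.
It vanishes on $H^{q' - 1} G'$, because $\bar{x}$ is a section of the connected part.
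So it factors uniquely through $\tau_{\ge q'} G'$,
and its restriction to $H'[-q']$ is the extension $\beta^{q}(\bar{x})$.
The class $y$ is a morphism $\Z[-q'] \to G'$,
whose composite with $G' \to \tau_{\ge q'} G'$ factors through $\bar{y} \colon \Z[-q'] \to H'[-q']$.
Since $x \cup y = \varphi \circ y$, the claim follows.

By Proposition \ref{prop:detect}, $\beta^{q}$ therefore maps $\Fil^{m} H$ into
$(H' / \Fil^{e + 1 - m} H')^{D}$.
By the same proposition, the induced morphism $V_{m} \to (V_{m}^{\ast})^{D}$
is the one given by \eqref{eq:serre}, which is an isomorphism.
\end{proof}


\section{Cup product with support and descent}

\subsection{Splitting a duality} \label{sec:split}

Consider a homotopy cartesian square
\begin{equation} \label{eq:square}
\begin{CD}
 P @>>> M_{1} \\
 @VVV @VVV \\
 M_{2} @>>> E
\end{CD}
\end{equation}
of commutative algebras in $D(\Fpa_{\et})$.
Let $M_{i, c}$ be the fiber of $M_{i} \to E$.
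It is an $M_{i}$-module with an $M_{i}$-linear boundary morphism $\partial_{i} \colon E[-1] \to M_{i, c}$.
Since the square is cartesian, $M_{i, c}$ is also the fiber of $P \to M_{3 - i}$.
So we have $P$-linear morphisms $\iota_{i} \colon M_{i, c} \to P$,
and they identify $M_{1, c} \oplus M_{2, c}$ with the fiber of $P \to E$.
The morphism $\delta = \iota_{1} \partial_{1} = - \iota_{2} \partial_{2}$
is the boundary morphism of the Mayer--Vietoris triangle $P \to M_{1} \oplus M_{2} \to E$.

A morphism $\tau \colon P \to \Lambda_{\infty}[-d]$ now defines pairings
\begin{align}
 P \otimes^{L} P &\to P \xrightarrow{\tau} \Lambda_{\infty}[-d], \label{eq:pairP} \\
 E \otimes^{L} E[-1] &\to E[-1] \xrightarrow{\tau \delta} \Lambda_{\infty}[-d], \label{eq:pairE} \\
 M_{i} \otimes^{L} M_{i, c} &\to M_{i, c} \xrightarrow{\tau \iota_{i}} \Lambda_{\infty}[-d]. \label{eq:pairM}
\end{align}
The following observation is the heart of the paper.

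\begin{Prop} \label{prop:split}
If \eqref{eq:pairP} and \eqref{eq:pairE} are dualities, then so is \eqref{eq:pairM} for $i = 1, 2$.
\end{Prop}

\begin{proof}
Since $P$ and $E$ belong to $\TT$, so do $M_{1} \oplus M_{2}$, $M_{1, c} \oplus M_{2, c}$
and their direct summands.
Put $\DD = (\var)^{\vee}[-d]$ and let $\varphi_{i} \colon M_{i, c} \to \DD M_{i}$ be
induced by \eqref{eq:pairM}.
The pairings give a diagram
\[
\begin{CD}
 E[-1] @>(\partial_{1}, \partial_{2})>> M_{1, c} \oplus M_{2, c} @>\iota_{1} + \iota_{2}>> P @>>> E \\
 @VVV @VV\varphi_{1} \oplus \varphi_{2}V @VVV @VVV \\
 \DD E @>>(+, -)> \DD M_{1} \oplus \DD M_{2} @>>> \DD P @>>\DD \delta> \DD(E[-1]),
\end{CD}
\]
whose lower row is the dual of the Mayer--Vietoris triangle.
The first square commutes because $\partial_{i}$ is $M_{i}$-linear
and $\iota_{1} \partial_{1} = - \iota_{2} \partial_{2} = \delta$.
The second commutes because $\iota_{i}$ is $P$-linear,
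and the third because $\delta$ is $P$-linear.
The last vertical arrow is the shift of the first.
By the five lemma for cohomology sheaves, $\varphi_{1} \oplus \varphi_{2}$ is an isomorphism.
Hence each $\varphi_{i}$ is.
\end{proof}

\subsection{Descent along finite extensions}

The next statement lets us enlarge a base field, even by an extension of degree divisible by $p$.

\begin{Prop} \label{prop:generate}
Let $K$ be a field with $c = \cd_{p} K < \infty$, and $L_{0} / K$ a finite separable extension.
The modules $\Lambda[\Gal(L / K)]$, for finite Galois $L / K$ containing $L_{0}$,
generate $D^{b}_{c}(K, \Lambda_{n})$ as a thick subcategory.
\end{Prop}

\begin{proof}
It is enough to generate a finite Galois module $N$ killed by $p$.
It is a module over one of these group rings.
Every finite module over that ring embeds into a finite free one.
So there is an exact sequence $0 \to N \to I^{0} \to \dots \to I^{c} \to Q \to 0$
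with each $I^{i}$ finite free.
In the resulting triangle $N \to I^{\bullet} \to Q[-c] \to N[1]$ of $D^{b}_{c}(K, \Lambda)$,
the last morphism lies in $H^{c + 1}(K, \Hom(Q, N)) = 0$.
Hence $N$ is a direct summand of $I^{\bullet}$.
\end{proof}


\section{Local fields}

\subsection{Review of known results} \label{sec:review}

Let $K$ be a henselian discrete valuation field of characteristic zero,
with prime element $\varpi$ and residue field $k$ of characteristic $p$.
Assume that it contains a primitive $p$-th root of unity $\zeta_{p}$,
which we use to identify $\Lambda(r)$ with $\Lambda$.
Put $\lambda = (\zeta_{p} - 1)^{p}$ and let $e$ be its valuation, a multiple of $p$.
A tilde denotes a lift from $k$ to $\Order_{K}$.

Put $h^{q} = \Fil^{0} h^{q} = H^{q}(K, \Lambda)$.
For $m \ge 1$, let $\Fil^{m} h^{q}$ be generated by the symbols
whose first entry is in $1 + \varpi^{m} \Order_{K}$.
This filtration is multiplicative and $\Fil^{e + 1} = 0$.
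The class $\{1 + \tilde{x} \lambda\} \in h^{1}$ is the unramified Artin--Schreier class of $x \in k$.
For these facts and the next proposition, see \cite[\S\S 4, 5]{BK86}.

\begin{Prop} \label{prop:symbols1}
Let $k$ be perfect.
Then $\gr^{0} h^{1} = \Lambda \cdot \{\varpi\}$ and $\gr^{e} h^{1} \cong k / \wp k$.
Let $0 < m < e$.
If $p \mid m$, then $\gr^{m} h^{1} = 0$.
If $p \nmid m$, then $x \mapsto \{1 + \tilde{x} \varpi^{m}\}$ gives $k \cong \gr^{m} h^{1}$, and
\[
 \{1 + \tilde{x} \varpi^{m}, 1 + \tilde{y} \lambda \varpi^{-m}\}
 = \pm m \{1 + \tilde{x} \tilde{y} \lambda, \varpi\}.
\]
\end{Prop}

The two-dimensional version is due to Kato.

\begin{Prop}[{\cite[\S 2, Proposition 1; \S 5, Theorem 1; \S 6]{Kat79}}] \label{prop:symbols2}
Let $k = F((t))$.
Then $h^{q} = 0$ for $q \ge 4$,
and $z \mapsto \{1 + \tilde{z} \lambda, \tilde{t}, \varpi\}$ gives $F / \wp F \cong h^{3}$.
The graded pieces of $h^{2}$ and $h^{1}$, and their products in $F / \wp F$, are as follows.
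\begin{enumerate}
\item $\gr^{0} h^{2} \cong k^{\times} / p$ via $\{\tilde{x}, \varpi\}$,
and $\gr^{e} h^{1} \cong k / \wp k$ via $\{1 + \tilde{y} \lambda\}$.
The product is $\pm \Res(y \dlog x)$.
\item For $0 < m < e$ with $p \mid m$,
$\gr^{m} h^{2} \cong k / k^{p}$ via $\{1 + \tilde{x} \varpi^{m}, \varpi\}$,
and $\gr^{e - m} h^{1} \cong k / k^{p}$ via $\{1 + \tilde{y} \lambda \varpi^{-m}\}$.
The product is $\pm \Res(x \, d y)$.
\item For $0 < m < e$ with $p \nmid m$,
$\gr^{m} h^{2} \cong k$ via $\{1 + \tilde{x} \varpi^{m}, \tilde{t}\}$,
and $\gr^{e - m} h^{1} \cong k$ via $\{1 + \tilde{y} \lambda \varpi^{-m}\}$.
The product is $\pm m \Res(x y \dlog t)$.
\item $\gr^{e} h^{2} \cong F / \wp F \oplus k / \wp k$ via
$\{1 + \tilde{z} \lambda, \tilde{t}\} + \{1 + \tilde{x} \lambda, \varpi\}$,
and $\gr^{0} h^{1} \cong \Lambda \oplus k^{\times} / p$ via $\{\varpi^{i} \tilde{y}\}$.
The product is $\pm i z \pm \Res(x \dlog y)$.
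\end{enumerate}
\end{Prop}

\subsection{One-dimensional local fields}

Let $K$ be a finite extension of $K_{0}$.
By Kummer theory, \eqref{eq:val} is a trace morphism $\RR(K, \Lambda_{n}(1)) \to \Lambda_{\infty}[-1]$.
The following is B\'egueri's duality \cite{Beg81} in the form of \cite[Theorem A]{Suz22}.
We prove it on our site.

\begin{Prop} \label{prop:dim1}
For $N \in D^{b}_{c}(K, \Lambda_{n})$, the pairing
$\RR(K, N) \otimes^{L} \RR(K, N^{\ast}(1)) \to \Lambda_{\infty}[-1]$ is a duality.
\end{Prop}

\begin{proof}
The objects $N$ for which this holds form a thick subcategory, and $\cd_{p} K \le 2$.
By Proposition \ref{prop:generate}, we may take $N = \Lambda[\Gal(L / K)]$ with $\zeta_{p} \in L$.
Since $v$ is compatible with norms, the pairing is then the one for the field $L$ and the module $\Lambda$.
So assume that $\zeta_{p} \in K$ and $N = \Lambda$.
By Weil restriction, assume also that $K$ has residue field $F$.

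The complex $\RR(K, \Lambda)$ lies in degrees $0$ and $1$, and $H^{0} = \Lambda$.
Apply Proposition \ref{prop:symbols1} to all the fields $K_{F'}$ and sheafify.
This kills $F' / \wp F'$ and does not change the other graded pieces.
So $H^{1}$ is admissible with $\pi_{0} = \Lambda \cdot \{\varpi\}$,
and each $\alpha^{q}$ is an isomorphism.
The trace is linear over $H^{\ast}(F', \Lambda)$.
Hence it sends $\{1 + \tilde{z} \lambda, \varpi\}$ to the class of $z$ in $F' / \wp F'$.
After rescaling the coordinates by $\pm m$, Proposition \ref{prop:test} applies
and shows that $\beta^{1}$ is an isomorphism.
The other $\beta^{q}$ are morphisms between zero sheaves.
\end{proof}

\subsection{Two-dimensional local fields and their rings of integers} \label{sec:twodim}

Let $\Order$ be a henselian discrete valuation ring of characteristic zero
with maximal ideal $\p = (\varpi)$ and fraction field $K$.
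Let its residue field be $k = F_{1}((t))$ with $F_{1} / F$ finite.
Suppose that $\Order$ is extended to a family $\Order_{F'}$ of finite products of
henselian discrete valuation rings with $\Order_{F'} / \varpi = k_{F'}$ functorially.
Then \eqref{eq:purity} and \eqref{eq:val} give trace morphisms
\begin{equation} \label{eq:localtrace}
 \RR(K, \Lambda_{n}(2))[-1] \to \RR_{\p}(\Order, \Tate_{n}(2)) \to \Lambda_{\infty}[-3].
\end{equation}

\begin{Prop} \label{prop:dim2}
For $r + r' = 2$, the following pairings are dualities:
\begin{gather*}
 \RR(K, \Lambda_{n}(r)) \otimes^{L} \RR(K, \Lambda_{n}(r')) \to \Lambda_{\infty}[-2], \\
 \RR(\Order, \Tate_{n}(r)) \otimes^{L} \RR_{\p}(\Order, \Tate_{n}(r')) \to \Lambda_{\infty}[-3].
\end{gather*}
\end{Prop}

\begin{proof}
\emph{Reductions.}
For a finite $\Lambda_{n}$-module $N$, apply $\otimes^{L}_{\Lambda_{n}} N$ to the first coefficient complex
and $\otimes^{L}_{\Lambda_{n}} N^{\ast}$ to the second.
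The resulting duality morphisms are compatible with exact sequences in $N$,
so it is enough to treat $N = \Lambda$.
By Proposition \ref{prop:product}, this is the case $n = 1$.

Let $\Order'$ be the ring of integers of $K(\zeta_{p})$,
with the family $\Order' \otimes_{\Order} \Order_{F'}$.
The group $\Delta = \Gal(K(\zeta_{p}) / K)$ has order prime to $p$.
By the list in Section \ref{sec:twists}, $\Tate_{1}(r)$ is the $\Delta$-invariant summand
of the direct image of $\Tate_{1}(r)$ from $\Order'$.
(For $r = 2$, note that the tame symbol is multiplied by the ramification index, which is prime to $p$.)
The trace for $\Order'$ is $\Delta$-invariant and restricts to $|\Delta|$ times the trace for $\Order$.
So we may assume $\zeta_{p} \in K$.
Finally, the family is the Weil restriction of a family over $F_{1}$,
namely of the factors of the $\Order_{F'}$ cut out by $F_{1} \otimes_{F} F' \to F'$
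for $F_{1}$-algebras $F'$.
So we may assume $F_{1} = F$.

\emph{The field.}
Let $\HH^{q}$ be the cohomology sheaves of $E = \RR(K, \Lambda)$.
We apply Proposition \ref{prop:symbols2} to all the fields $K_{F'}$.
For $k' = F'((t))$, we have
\[
 k' / \wp k' = F' / \wp F' \oplus \bigoplus_{i > 0,\, p \nmid i} F' t^{-i},
 \qquad
 k'^{\times} / p \cong \Lambda \times \prod_{i > 0,\, p \nmid i} F'.
\]
The coordinates of $x \in k'^{\times} / p$ are the coefficients of $\dlog t$ and $t^{i} \dlog t$ in $\dlog x$;
the Artin--Hasse exponential shows that they give an isomorphism.
We identify $k' / k'^{p}$ with the Laurent series having exponents prime to $p$.

Sheafification kills the summands $F' / \wp F'$ and changes nothing else in the graded pieces.
It follows that $\HH^{q} = 0$ for $q \ge 3$,
and that every section of $\Fil^{m} \HH^{q}$ over $F'$ lifts to $\Fil^{m} H^{q}(K_{F'}, \Lambda)$.
It also follows that $\HH^{0}$, $\HH^{1}$ and $\HH^{2}$ are admissible.
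Their groups $\pi_{0}$ have the bases
\[
 1; \qquad \{\tilde{t}\},\ \{\varpi\}; \qquad \{\tilde{t}, \varpi\}.
\]
The trace is nonzero on $\{\tilde{t}, \varpi\}$
and zero on $\{\tilde{t}, \tilde{t}\}$ and $\{\varpi, \varpi\}$.
Hence each $\alpha^{q}$ is an isomorphism.
By linearity over $H^{\ast}(F', \Lambda)$,
the trace sends $\{1 + \tilde{z} \lambda, \tilde{t}, \varpi\}$ to the class of $z \in F'$.
The graded pieces of $(\HH^{1})^{\circ}$ and $(\HH^{2})^{\circ}$ are Tate vector groups.
On them, the residue pairings of Proposition \ref{prop:symbols2} are dot products,
once the coordinates are rescaled by elements of $\F_{p}^{\times}$.
So Proposition \ref{prop:test} applies to $\beta^{1}$ and $\beta^{2}$.
Thus the first pairing is a duality,
and on connected parts $\Fil^{m}$ is the exact annihilator of $\Fil^{e + 1 - m}$.

\emph{The ring of integers.}
Put $E_{r} = \RR(\Order, \Tate_{1}(r))$.
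The cone of $E_{r} \to E$ is $Q_{r} = \RR_{\p}(\Order, \Tate_{1}(r))[1]$,
and the pairing of $E_{r}$ with $Q_{r'}$ is compatible with the pairing on $E$.
We have $E_{r} = 0$ for $r < 0$ and $E_{r} = E$ for $r > 2$.
So assume $0 \le r \le 2$.
Then $E_{r} \to E$ is injective on all cohomology sheaves, with the following images:
\[
\begin{array}{c|ccc}
 & H^{0} & H^{1} & H^{2} \\ \hline
 E_{0} & \Lambda & \Fil^{e} \HH^{1} & 0 \\
 E_{1} & \Lambda & (\HH^{1})^{\circ} + \Lambda \cdot \{\tilde{t}\} & 0 \\
 E_{2} & \Lambda & \HH^{1} & \Fil^{1} \HH^{2}
\end{array}
\]
The first row is Artin--Schreier theory for $k$.
The second is Kummer theory, since $\RR(\Order, \Gm)$ and $\RR(k, \Gm)$ agree, and so vanish,
in positive degrees.
The third holds because $Q_{2} = (\RR(k, \Gm) / p)[-2] = \gr^{0} \HH^{2}[-2]$.

Hence $H^{q} Q_{r} = \HH^{q} / H^{q} E_{r}$, and all these sheaves are admissible.
By the table, $E_{r}$ and $E_{r'}$ are exact annihilators of each other,
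both in the groups $\pi_{0} \HH^{q}$ and in the connected parts $(\HH^{q})^{\circ}$.
So the isomorphisms $\alpha^{q}$ and $\beta^{q}$ for $(E, E)$
restrict to isomorphisms $\alpha^{q}$ and $\beta^{q}$ for $(E_{r}, Q_{r'})$.
\end{proof}


\section{Two-dimensional local rings}

In this section, we allow the residue field of $A$ to be a finite extension of $F$.
Put $U_{0} = \Spec A[1 / p]$.

\subsection{Setup} \label{sec:setup}

The map $A \to A_{F'}$ is regular, so $A_{F'}$ is a finite product of rings of the same kind as $A$.
For a closed point $\p \in X$, the field $\kappa(\p)$ is a complete discrete valuation field,
and the fiber of $X_{F'}$ over $\p$ is the reduced scheme $\Spec \kappa(\p)_{F'}$.
So Section \ref{sec:twists} applies to the family $X$.
If $\p \mid p$, the henselizations of $X_{F'}$ at the points over $\p$
form a family as in Section \ref{sec:twodim}, whose field we denote by $K_{\p}$.
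If $\p \nmid p$, then $\kappa(\p)$ is finite over $K_{0}$.

A closed point $\q \in X_{F'}$ and an element $a \in \kappa(\q)^{\times}$ define,
by \eqref{eq:purity}, a class $[\q, a] \in H^{3}(X_{F'}, \Tate_{n}(2))$.
If $\q \nmid p$, they also define a class $[\q, a] \in H^{3}_{c}(U_{0, F'}, \Lambda_{n}(2))$.

\begin{Prop} \label{prop:trace} \mbox{}
\begin{enumerate}
\item There is a unique morphism $\Tr_{A} \colon \RR(X, \Tate_{n}(2)) \to \Lambda_{\infty}[-3]$
that sends each $[\q, a]$ to $v(a) \in \Lambda_{n}$ whenever $F'$ is algebraically closed.
\item \label{item:unique}
A morphism $\RR_{c}(U_{0}, \Lambda_{n}(2)) \to \Lambda_{\infty}[-3]$ is determined by its values
on the classes $[\q, a]$ with $\q \nmid p$ and $F'$ algebraically closed.
\end{enumerate}
\end{Prop}

\begin{proof}
The stalks of the two complexes are sums of the corresponding cohomology complexes
for the strict henselizations $S$ of the rings $A_{F'}$.
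Let $K = \Frac S$, and let $\q$ run through the height one primes of $S$.
We have $\cd_{p} K \le 2$ by \eqref{eq:cd}, and hence $\cd_{p} K_{\q} \le 2$ for the henselizations $K_{\q}$.
For these fields, $H^{2}(\var, \Lambda_{n}(2))$ is generated by symbols \cite{MS82}.

(1) By \eqref{eq:purity}, the cohomology of $\Tate_{n}(2)$ with support in $\q$
is $\kappa(\q)^{\times} / p^{n}$ in degree $3$ and zero above.
By localization, the stalk lies in degrees $\le 3$, and its $H^{3}$ is the cokernel of the tame symbols
\[
 H^{2}(K, \Lambda_{n}(2)) \to \bigoplus_{\q} \kappa(\q)^{\times} / p^{n}.
\]
The sum of the valuations vanishes on the image,
because the Gersten sequence $K_{2}(K) \to \bigoplus_{\q} \kappa(\q)^{\times} \to \Z$
is a complex \cite[\S 7.5]{Qui73}.
The induced maps to $\Lambda_{n}$ are functorial in $F'$:
under an extension, $\q$ has a single, unramified, prime above it,
and the valuation of $\kappa(\q)$ is preserved.
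So they define $\Tr_{A}$.
It is unique, since a morphism from a sheaf to a constant sheaf
is determined by its values on algebraically closed fields.

(2) For the extension by zero of $\Lambda_{n}(2)$, the cohomology with support in $\q \mid p$
is $R \Gamma(K_{\q}, \Lambda_{n}(2))[-1]$.
So the stalk again lies in degrees $\le 3$, and its $H^{3}$ is the cokernel of
\[
 H^{2}(K, \Lambda_{n}(2)) \to \bigoplus_{\q \nmid p} \kappa(\q)^{\times} / p^{n}
 \oplus \bigoplus_{\q \mid p} H^{2}(K_{\q}, \Lambda_{n}(2)).
\]
By weak approximation applied to symbols, the source maps onto the second sum.
Hence the first sum generates the cokernel.
\end{proof}

By construction, $\Tr_{A}$ restricts on each $\RR_{\p}(X, \Tate_{n}(2))$ to the trace \eqref{eq:val}.
We also write $\Tr_{A}$ for its restriction to $\RR_{c}(U, \Tate_{n}(2))$.
Our goal is the following.

\begin{Prop} \label{prop:main}
For $r + r' = 2$, the pairing
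\[
 \RR(U, \Tate_{n}(r)) \otimes^{L} \RR_{c}(U, \Tate_{n}(r'))
 \to \RR_{c}(U, \Tate_{n}(2)) \xrightarrow{\Tr_{A}} \Lambda_{\infty}[-3]
\]
is a duality.
\end{Prop}

The proof ends in Section \ref{sec:main}.

\subsection{Algebraization}

We use two classical theorems.
\begin{itemize}
\item (Epp \cite{Epp73}, with \cite{Kuh03}.)
Let $W \subset S$ be an extension of discrete valuation rings
such that the largest perfect subfield of the residue field of $S$ is algebraic over $F$.
Then for some finite extension $L / K_{0}$,
the normalization of $S \otimes_{W} \Order_{L}$ has ramification index one over $\Order_{L}$
at each maximal ideal.
As $F$ is perfect, the same then holds for every larger $L$.
\item (Elkik \cite[Th\'eor\`eme 5]{Elk73}.)
Let $(R, (D))$ be a noetherian henselian pair and $\hat{R}$ the $D$-adic completion of $R$.
A finite $\hat{R}$-algebra that is \'etale over $\hat{R}[1 / D]$
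is the base change of a finite $R$-algebra.
\end{itemize}

\begin{Prop} \label{prop:algebraize}
Let $L$ be a sufficiently large finite extension of $K_{0}$,
and $B$ a local factor of the normalization of $A \otimes_{W} \Order_{L}$.
Then $B$ is the completed local ring, at a closed point,
of a normal projective flat curve over $\Order_{L}$.
\end{Prop}

\begin{proof}
Let $\pi$ be a prime element of $L$.
Epp's theorem applies to the finitely many rings $A_{\p}$ with $\p \mid p$.
Since $B$ is normal, it shows that $B / \pi$ is reduced.
Let $\prod_{i} F_{i}[[t_{i}]]$ be the normalization of $B / \pi$.
For a large integer $m$ prime to $p$, the element $(t_{i}^{m})_{i}$ lies in $B / \pi$.
Lift it to $t \in B$.
Then $B$ is finite over $\Order_{L}[[t]]$, and free because it is Cohen--Macaulay.
It is \'etale at the prime $(\pi)$ since $p \nmid m$.
So its discriminant is not divisible by $\pi$.
By Weierstrass preparation, $B$ is therefore \'etale outside the zeros
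of a nonconstant distinguished polynomial $D \in \Order_{L}[t]$.

Let $R$ be the henselization of $\Order_{L}[t]$ at $(\pi, t)$.
We have $R / D^{i} = \Order_{L}[t] / D^{i} = \Order_{L}[[t]] / D^{i}$ for all $i$,
so the $D$-adic completion of $R$ is $\Order_{L}[[t]]$.
By Elkik's theorem, $B$ comes from a finite $R$-algebra,
and hence from a scheme finite over an \'etale neighborhood of $(\pi, t)$.
This scheme has a closed point with completed local ring $B$.
The local ring there is a normal domain because $B$ is.
Take an integral affine neighborhood of the point and normalize a projective closure of it.
\end{proof}

\subsection{Algebraic case}

Now we apply Proposition \ref{prop:split}.

\begin{Prop} \label{prop:algebraic}
Suppose that $A$ is the completed local ring at a closed point $x$
of a normal projective flat curve $\CC$ over $\Order_{L}$,
where $L / K_{0}$ is finite and $\zeta_{p} \in L$.
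Then Proposition \ref{prop:main} holds for $U = U_{0}$ and $n = 1$.
\end{Prop}

\begin{proof}
We trivialize the Tate twists by $\zeta_{p}$ and regard $\CC$ as a $W$-scheme.
Its generic fiber $\rho \colon C \to \Spec K_{0}$ is a smooth projective curve.

\emph{The square.}
For a family $Z$ over $\CC$, let $j \colon Z[1 / p] \hookrightarrow Z$ be the inclusion
and $i$ its complement.
Put $\Phi(Z) = \RR(Z, i_{\ast} i^{\ast} R j_{\ast} \Lambda)$.
This is a commutative algebra, contravariant in $Z$.
We get a square \eqref{eq:square} by setting
\begin{align*}
 P &= \Phi(\CC) = \RR(C, \Lambda),
 & M_{1} &= \Phi(\Spec A) = \RR(U_{0}, \Lambda), \\
 M_{2} &= \Phi(\CC \setminus \{x\}),
 & E &= \Phi(X) = \bigoplus_{\p \mid p} \RR(K_{\p}, \Lambda).
\end{align*}
The identification of $P$ is proper base change,
and those of $M_{1}$ and $E$ hold because the rings involved are henselian.
The triangle $j_{!} \Lambda \to R j_{\ast} \Lambda \to i_{\ast} i^{\ast} R j_{\ast} \Lambda$ on $X$
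identifies the $M_{1}$-module $M_{1, c}$ with $\RR_{c}(U_{0}, \Lambda)$.

The square is cartesian by formal gluing \cite[Corollary 1.17]{BM21},
a form of the Fujiwara--Gabber theorem.
This says the following.
Let $R \to S$ be a ring map that is an isomorphism modulo all powers
of a finitely generated ideal $I \subset R$.
Then $R \Gamma(\var, \Lambda)$ takes the square formed by $\Spec R$, $\Spec S$
and the complements of $V(I)$ in them to a cartesian square.
Now $A_{F'}$ is the completion of $\CC_{F'}$ along the fiber over $x$.
So, with Zariski descent, the functors $Z \mapsto \RR(Z, \Lambda)$ and $Z \mapsto \RR(Z / p, \Lambda)$
take our four families to a cartesian square.
Hence so does their fiber $\RR(Z, j_{!} \Lambda)$.
The same is trivially true of $\RR(Z[1 / p], \Lambda)$.
Finally, $\Phi(Z)$ is the cone of $\RR(Z, j_{!} \Lambda) \to \RR(Z[1 / p], \Lambda)$.

\emph{Duality for $P$.}
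Put $N = R \rho_{\ast} \Lambda \in D^{b}_{c}(K_{0}, \Lambda)$,
so that $P = \RR(K_{0}, N)$ by proper base change.
By Poincar\'e duality \cite[Expos\'e XVIII]{AGV72},
cup product and the trace $R \rho_{\ast} \Lambda(2) \to \Lambda(1)[-2]$
identify $R \rho_{\ast} \Lambda(2)$ with $N^{\ast}(1)[-2]$.
Define
\[
 \tau \colon P = \RR(C, \Lambda(2)) \to \RR(K_{0}, \Lambda(1))[-2] \to \Lambda_{\infty}[-3].
\]
Then \eqref{eq:pairP} is a duality by Proposition \ref{prop:dim1}.

\emph{Comparison of traces.}
We claim that $\tau \iota_{1} = \Tr_{A}$.
By Proposition \ref{prop:trace} \eqref{item:unique},
it is enough to evaluate both on a class $[\q, a]$ with $\q \nmid p$,
over an algebraically closed $F'$.
The field $\kappa(\q)$ is finite over $K_{0, F'}$, so $\q$ maps to a closed point $y$ of $C_{F'}$.
The closure of $y$ in $\CC_{F'}$ is a local scheme finite over $W(F')$, with closed point over $x$.
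So it is unchanged by completion along the fiber over $x$,
and it misses the rest of the special fiber.
In particular, the scheme-theoretic preimage of $y$ is $\q$, and $\kappa(\q) = \kappa(y)$.

The square \eqref{eq:square} is functorial in the coefficient complex on $C_{F'}$.
For the coefficients $i_{y \ast} \Lambda(1)[-2]$, we have $M_{2} = E = 0$,
and $\iota_{1}$ is the identity of $R \Gamma(y, \Lambda(1))[-2]$.
Functoriality for the Gysin morphism $i_{y \ast} \Lambda(1)[-2] \to \Lambda(2)$
therefore shows that $\iota_{1} [\q, a]$ is the Gysin image of $a \in H^{1}(y, \Lambda(1))$.
The Gysin map followed by the trace of Poincar\'e duality is the corestriction.
Hence
\[
 \tau \iota_{1} [\q, a] = v(\mathrm{Norm}_{\kappa(y) / K_{0, F'}} a) = v(a),
\]
which proves the claim.

\emph{Conclusion.}
By the claim, $\tau \delta = \Tr_{A} \circ \partial_{1}$ is
the sum of the traces \eqref{eq:localtrace} for the fields $K_{\p}$.
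So \eqref{eq:pairE} is a duality by Proposition \ref{prop:dim2}.
By Proposition \ref{prop:split}, \eqref{eq:pairM} is a duality.
For $i = 1$, the claim shows that it is the required pairing.
\end{proof}

\subsection{Main theorem} \label{sec:main}

It remains to remove the assumptions of Proposition \ref{prop:algebraic}.

\begin{proof}[Proof of Proposition \ref{prop:main}]
First let $U = U_{0}$.
For $N \in D^{b}_{c}(K_{0}, \Lambda_{n})$, pulled back to $U_{0}$, consider the pairing
\[
 \RR(U_{0}, N) \otimes^{L} \RR_{c}(U_{0}, N^{\ast}(2))
 \to \RR_{c}(U_{0}, \Lambda_{n}(2)) \xrightarrow{\Tr_{A}} \Lambda_{\infty}[-3].
\]
The objects $N$ for which it is a duality form a thick subcategory.
Take $N = \Lambda[\Gal(L / K_{0})]$, with $L \ni \zeta_{p}$ as in Proposition \ref{prop:algebraize}.
The \'etale covering $U_{0} \otimes_{K_{0}} L$ is the disjoint union of the schemes $\Spec B[1 / p]$,
and the rings $B$ are finite over $A$.
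So the pairing is the direct sum of the cup products for these schemes,
each followed by the corestriction to $U_{0}$ and by $\Tr_{A}$.
The corestriction sends $[\q, a]$ to $[\q \cap A_{F'}, \mathrm{Norm}\, a]$.
By Proposition \ref{prop:trace} \eqref{item:unique}, its composite with $\Tr_{A}$ is thus $\Tr_{B}$.
Hence the pairing for this $N$ is a duality by Proposition \ref{prop:algebraic}.
By Proposition \ref{prop:generate}, it is a duality for every $N$,
in particular for $N = \Lambda_{n}(r)$.

Any $U$ is obtained from $U_{0}$ by adding and removing finitely many closed points.
Let $U' = U \setminus \{\p\}$, with inclusions $j'$ of $U'$ and $i$ of $\p$ into $U$.
Write $G = \Tate_{n}(r)$, $G' = \Tate_{n}(r')$ and $\DD = (\var)^{\vee}[-3]$.
The localization triangle of $R \sheafhom(G', \Tate_{n}(2))$ is obtained by applying
$R \sheafhom(\var, \Tate_{n}(2))$ to $j'_{!} j'^{\ast} G' \to G' \to i_{\ast} i^{\ast} G'$.
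So cup product gives a morphism of triangles
\[
\begin{CD}
 \RR_{\p}(U, G) @>>> \RR(U, G) @>>> \RR(U', G) \\
 @VVV @VVV @VVV \\
 \DD \RR(\kappa(\p), i^{\ast} G') @>>> \DD \RR_{c}(U, G') @>>> \DD \RR_{c}(U', G').
\end{CD}
\]
The left arrow comes from a duality.
For $\p \mid p$, this is Proposition \ref{prop:dim2} for the henselization at $\p$.
For $\p \nmid p$, it is Proposition \ref{prop:dim1} for $\kappa(\p)$,
as $R i^{!} G = \Lambda_{n}(r - 1)[-2]$ by purity.
Hence the statements for $U$ and $U'$ are equivalent.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:structure} and \ref{thm:duality}]
By Proposition \ref{prop:main}, $\RR_{?}(U, \Tate_{n}(r))$ belongs to $\TT$.
Define $R \alg{\Gamma}_{?}(\alg{U}, \Tate_{n}(r)) \in \widetilde{\TT} \subset D^{b}(\IPAlg)$
to be the object corresponding to it under the equivalence $R g_{\ast}$ of Proposition \ref{prop:sites}.
A pairing is the same as a morphism $G \to G'^{\vee}[-3]$,
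and the equivalence commutes with the involution $(\var)^{\vee}$.
So Proposition \ref{prop:main} gives Theorem \ref{thm:duality}.

Statement (1) of Theorem \ref{thm:structure} is \eqref{eq:sections},
since $R g_{\ast}$ does not change $R \Gamma(F, \var)$.
For (2), the localizations of our two sites at $\overline{F}$ are
the corresponding sites of $\overline{F}$ \cite[\S 2.1]{Suz20}.
Restriction to $\overline{F}$ and conjugation by $\Gal(\overline{F} / F)$
preserve the categories $\widetilde{\TT}$ and commute with $R g_{\ast}$.
The family $U$ restricts equivariantly to the family $\overline{U}$.
So the restriction of $R \alg{\Gamma}_{?}(\alg{U}, \Tate_{n}(r))$
and the object $R \alg{\Gamma}_{?}(\overline{\alg{U}}, \Tate_{n}(r))$
have equivariantly isomorphic images under $R g_{\ast}$.
By full faithfulness over $\overline{F}$, the isomorphism lifts uniquely, and the lift is equivariant.
Taking cohomology gives (2).
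Statement (3) follows from (1) and (2),
because $\Gamma(\overline{F}, \var)$ is exact on pro-\'etale sheaves.
\end{proof}

\begin{Rmk}
These are the objects and the pairing of \cite{Suz24}.
Our $\RR$ and $\RR_{c}$ are denoted there by $R \pi_{\ast}$ and $R \pi_{!}$,
and the trace is given there by the same formula.
The functor $R f_{\ast} L h^{\ast}$ used there is inverse to $R g_{\ast}$ on $\TT$,
by (a) and (b) of Section \ref{sec:tate}.
\end{Rmk}


\end{document}
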